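\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A third phase on the exact non-Hermitian mobility edge of a one-dimensional quasicrystal lattice with exponentially decaying hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We rigorously determine the spectrum, the density of states and the eigenstates of a quasiperiodic lattice with nonreciprocal, exponentially decaying hopping and a complex potential phase. An ellipse in the complex energy plane separates localized states from Bloch waves. We prove that this mobility edge can itself carry a finite fraction of all states. The fraction is given by an exact formula, is always below $1/2$, and comes arbitrarily close to $1/2$. The states on the edge are chirped waves with a quadratic phase, and they are extended in both real and momentum space. On a finite ring their energies are given explicitly, up to exponentially small errors. The new phase survives small changes of the hopping. For general exponentially decaying hopping, Avila's acceleration decides between localized and chirped states and fixes the chirp rate.
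\end{abstract}

\maketitle

\section{Introduction}

A quasiperiodic potential can localize some states of a one-dimensional lattice and leave others extended. The boundary in energy between the two groups is the mobility edge. It is known in closed form for the Biddle--Das Sarma model \cite{BD}, whose hopping decays exponentially, and for its dual, the Ganeshan--Pixley--Das Sarma (GPD) model \cite{GPD,dual,CMP}.

Non-Hermiticity enters most simply through nonreciprocal hopping \cite{HN} or through an imaginary shift $h$ of the potential phase \cite{Longhi}. Liu, Wang, Zheng and Chen \cite{LWZC} added such a shift to the Biddle--Das Sarma model. From Avila's global theory \cite{Avila} and an imaginary gauge argument in the dual lattice, they obtained the mobility edge $E=V\cosh(p+|h|)-1$. Complex mobility edges were later found to form rings \cite{LiLi}, and Wang, Liu, Wang and Chen \cite{WLWC} extended the formula of Ref.~\cite{LWZC} to an ellipse for complex $V$. GPD chains with complex potentials and nonreciprocal hopping were treated in Ref.~\cite{LZC} and, most generally, by Shao, Zhu and Zhou \cite{SZZ}. These works locate the edge and regard it as a boundary between two phases, which duality exchanges.

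There is evidence that two phases are not enough. In a chain with modulated hopping, Wang, Li and Yi \cite{WLY} found numerically that spectral loops can merge, with states that are extended in both the model and its dual. They related this to vanishing Lyapunov exponents in both lattices. To our knowledge, the existence of such a phase has not been proved, and its wavefunctions and weight have not been determined.

In this work we solve the model of Ref.~\cite{LWZC} with nonreciprocal hopping added. The position of the ellipse is what the criteria of Refs.~\cite{LZC,SZZ} predict. Our main result is that whole arcs of the ellipse belong to the spectrum and form a third phase, for which we find the states and the weight exactly. The reciprocal limit gives a proof of the formula of Ref.~\cite{LWZC}. We build on the description of Hatano--Nelson spectra by level sets of the Lyapunov exponent, due to Goldsheid and Khoruzhenko \cite{GK} for random potentials and to Wang, Wang, You and Zhou \cite{WWYZ} for strictly ergodic ones. For finite rings we use an identity of Chambers type \cite{Chambers,Goncalves}.

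\section{Models and results}

Let $\omega$ be irrational, $\alpha=2\pi\omega$ and $x_n=\theta+n\alpha$. We study
\begin{equation}
(H\phi)_n=\sum_{l\ne0}e^{-p|l|+gl}\phi_{n+l}+V\cos(x_n+ih)\,\phi_n=E\phi_n,
\label{model}
\end{equation}
with $V>0$, $0\le g<p$ and $h>0$. Other signs of $g$ and $h$ follow by reflection and complex conjugation. The model of Ref.~\cite{LWZC} is $g=0$.

Let $\Sigma_0$ and $\mathcal N$ be the spectrum and the density of states of the Hermitian model $g=h=0$. For complex $E$, write
\[
E+1=V\cosh\zeta,\qquad \rho=\re\zeta\ge0,
\]
and define
\begin{equation}
\gamma(E)=\int\ln\Big|\frac{2(E-s)}{V}\Big|\,d\mathcal N(s),\qquad \gamma_c(E)=\rho-p .
\label{gam}
\end{equation}
Then $\gamma\ge\max\{0,\gamma_c\}$, with equality on $\Sigma_0$ \cite{LWZC,CMP}. The solution is governed by the function
\begin{equation}
R(E)=\max\{\gamma(E),\ \gamma_c(E)+g,\ h\}.
\label{R}
\end{equation}
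Its last two entries are equal on the ellipse
\begin{equation}
E(\varphi)=V\cosh(r+i\varphi)-1,\qquad r=p+h-g,\quad -\pi<\varphi\le\pi .
\label{ME}
\end{equation}
The maximum in Eq.~(\ref{R}) can be attained more than once in four ways:
\begin{align*}
\Sigma_L&=\{\gamma=h>\gamma_c+g\} &&\text{(inside the ellipse)},\\
\Sigma_B&=\{\gamma=\gamma_c+g>h\} &&\text{(outside the ellipse)},\\
\Sigma_C&=\{\gamma_c+g=h>\gamma\} &&\text{(on the ellipse)},\\
\Sigma_T&=\{\gamma=\gamma_c+g=h\} &&\text{(triple points)}.
\end{align*}
By the \emph{ring} $H_N$ we mean Eq.~(\ref{model}) acting on $N$-periodic sequences, with $\omega$ replaced by reduced fractions $M/N\to\omega$.

\begin{theorem}[Spectrum]\label{t1}
Let $\omega$ be irrational and $\theta$ arbitrary.

(a) The spectrum of $H$ on $\ell^2(\mathbb Z)$ is $\Sigma=\Sigma_L\cup\Sigma_B\cup\Sigma_C\cup\Sigma_T$.

(b) The eigenvalue distribution of $H_N$ converges weakly to $\mu=\frac1{2\pi}\Delta R$, whose support is $\Sigma$. The fraction of states lying exactly on the ellipse is
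\begin{equation}
w=\mu(\Sigma_C)=\frac1{2\pi}\big|\{\varphi:\ \gamma(E(\varphi))<h\}\big| .
\label{w}
\end{equation}

(c) Let $J\subset\Sigma_C$ be a closed arc, and put $\varphi_j=(2j+1)\pi/N-\theta$. There is $\delta>0$ such that the following holds for large $N$. Each point $E(\varphi_j)\in J$ has exactly one eigenvalue of $H_N$ within distance $e^{-\delta N}$. Every eigenvalue in a fixed neighborhood of $J$ is that close to some $E(\varphi_j)$.
\end{theorem}

A \emph{state} will mean a nonzero, polynomially bounded solution of Eq.~(\ref{model}), up to a constant factor. To describe the states we assume
\[
\beta(\omega)=\limsup_{l\to\infty}\frac{-\ln\operatorname{dist}(l\omega,\mathbb Z)}{l}=0 .
\]
This holds for almost every $\omega$, including the golden mean. Below, $F$ denotes a nonzero analytic $2\pi$-periodic function depending on $E$.

\begin{theorem}[Eigenstates]\label{t2}
Let $\beta(\omega)=0$ and let $\theta$ be arbitrary.

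(a) \emph{Localized states.} Each $E\in\Sigma_L$ has at most one state, and the energies that have one are dense in $\Sigma_L$. With $\kappa=\min\{p,h-\gamma_c\}>g$, the state obeys $|\phi_n|\le C_\epsilon e^{-gn-(\kappa-\epsilon)|n|}$ for every $\epsilon>0$. If $\rho\ne h$, its decay rates as $n\to\pm\infty$ are exactly $\kappa\pm g$.

(b) \emph{Bloch waves.} No $E\in\Sigma_B$ has a normalizable state. If $g>0$, each $E\in\Sigma_B$ has exactly one state, $\phi_n=e^{iqn}F(x_n)$ with $q$ real.

(c) \emph{Chirped waves.} Each $E(\varphi)\in\Sigma_C$ has exactly one state,
\begin{equation}
\phi_n=(-1)^n\,e^{-i\pi\omega n(n-1)-i(\theta+\varphi)n}\,F(x_n).
\label{chirp}
\end{equation}
Its inverse participation ratio on $N$ consecutive sites is asymptotic to $\mathrm{const}/N$. Its momentum distribution $\frac1{2\pi N}\big|\sum_{n=1}^N\phi_ne^{-ikn}\big|^2dk$ converges weakly to a measure with a nonzero analytic density.
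\end{theorem}

For $g=0$ the set $\Sigma_C$ is empty and $\Sigma_B$ is real. It consists of the points of $\Sigma_0$ above $V\cosh(p+h)-1$, which is the mobility edge of Ref.~\cite{LWZC}. For $g>0$ the third phase appears.

\begin{theorem}[Weight of the mobility edge]\label{t3}
Let $\omega$ be irrational and $g>0$.

(a) If $E(0)\in\Sigma_0$, then $w>0$. For every $p,g,h$, we have $w>0$ on a nonempty open set of $V$.

(b) The point $E(\varphi)$ belongs to $\Sigma_C$ whenever
\begin{equation}
V^2\Big(\cos^2\varphi+\tfrac12\cosh2r-\tfrac14e^{2h}\Big)+\coth p<2V\cosh r\cos\varphi .
\label{suff}
\end{equation}

(c) Always $w<1/2$. For every $p$, the supremum of $w$ over $V,g,h$ is $1/2$.

(d) If $w>0$, then $\Sigma_L$ and $\Sigma_B$ are nonempty, so the three phases coexist.
\end{theorem}

For example, take $p=h=V=1$ and $g=0.9$. Equation (\ref{suff}) becomes $\cos^2\varphi+1.749\ldots<(3.337\ldots)\cos\varphi$, which holds for $|\varphi|\le\pi/4$. At least a quarter of all states then lie on the mobility edge.

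We now explain the mechanism through the dual model. Allow any exponentially decaying hopping $\sum_lt_l\phi_{n+l}$ in Eq.~(\ref{model}), and put
\[
W(k)=\sum_lt_le^{ilk},\qquad \eta=e^{h-i\theta},\qquad \hat\phi(k)=\sum_n\phi_ne^{-ikn}.
\]
The eigenvalue equation becomes
\begin{equation}
\tfrac V2\big[\eta\,\hat\phi(k+\alpha)+\eta^{-1}\hat\phi(k-\alpha)\big]+W(k)\hat\phi(k)=E\hat\phi(k).
\label{dualeq}
\end{equation}
Along an orbit $k+j\alpha$ this is a nearest-neighbor nonreciprocal chain. In terms of $\Phi(k)=(\hat\phi(k),\eta^{-1}\hat\phi(k-\alpha))^T$ it reads
\begin{equation}
\eta\,\Phi(k+\alpha)=B(k)\Phi(k),\qquad
B(k)=\begin{pmatrix}\frac2V(E-W(k))&-1\\1&0\end{pmatrix}.
\label{cocycle}
\end{equation}
Let $L(y)$ be the Lyapunov exponent of $B(k-iy)$. For the model (\ref{model}),
\[
W(k)=W_0(k-ig),\qquad W_0(k)=\frac{\sinh p}{\cosh p-\cos k}-1 ,
\]
so the dual is a nonreciprocal GPD chain with a complex phase. Appendix A shows that
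\begin{equation}
L(y)=\max\{\gamma,\ \gamma_c+|g+y|\},\qquad |g+y|<p .
\label{L}
\end{equation}
The criterion $L(0)=h$ for delocalization in the dual chain holds on both $\Sigma_L$ and $\Sigma_C$. The two sets differ in the slope $L'(0)$, which is Avila's acceleration. It is $0$ on $\Sigma_L$ and $1$ on $\Sigma_C$. A nonzero slope makes the multiplier of the dual wave wind with $k$. The dual wave is then chirped, and its Fourier transform is again a chirped wave instead of a localized one. This mechanism does not require exact solvability.

\begin{theorem}[General hopping]\label{t4}
Let $t_l$ be any exponentially decaying complex sequence, $V\in\mathbb C\setminus\{0\}$, $h>0$ and $\beta(\omega)=0$.

(a) Suppose that $L(y)=h+\nu y$ near $y=0$ at the energy $E$. If $\nu=0$, there is at most one state, and it is exponentially localized. If $\nu\ne0$, then for every $\theta$ the polynomially bounded solutions form a space of dimension $|\nu|$. It has a basis of chirped waves
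\begin{equation}
\phi_n=e^{-i\pi\omega n^2/\nu+iqn}F_q(2\pi\omega n/\nu),
\label{chirpnu}
\end{equation}
with $q$ real and $F_q$ analytic and $2\pi$-periodic. Each of them is extended in both spaces, as in Theorem \ref{t2}(c).

(b) Let $E_0\in\Sigma_C$ for the model (\ref{model}). If the changes of $t_l$ (in the $\ell^1$ norm) and of $V$ are small enough, then near $E_0$ there is an analytic arc of energies with $\nu=1$. It carries a positive limiting fraction of the ring eigenvalues.

(c) If $t_{\pm l}=t_\pm e^{-p_\pm l}$ for $l>0$ and $t_0=0$, with $t_\pm$ complex and $p_\pm>0$, this arc lies on the ellipse $E=V\cosh(p_++h+i\varphi)-t_+$. Its density of states is $d\varphi/2\pi$.
\end{theorem}

Theorem \ref{t1} is proved in Appendix B, Theorems \ref{t2} and \ref{t4} in Appendix C, and Theorem \ref{t3} in Appendix D.

\section{Summary}

With both nonreciprocal hopping and a complex phase, the quasicrystal with exponentially decaying hopping has three phases. Localized states lie inside an ellipse, Bloch waves outside it, and chirped waves on it. The mobility edge can hold almost half of all states, and their energies on a ring are equally spaced in the elliptic angle. The chirped phase is stable under changes of the hopping. It proves, in this family of models, the kind of extended--extended duality observed in Ref.~\cite{WLY}.

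The results concern the infinite lattice and rings, since on an open chain a similarity transformation removes $g$. We have not classified the states at the countably many triple points, and we make no claim about completeness of the states.

\appendix

\section{Details of the Lyapunov exponents}

For an analytic $2\pi$-periodic $2\times2$ matrix $B$, write $B_n(k)=B(k+(n-1)\alpha)\cdots B(k)$. Let $\langle\cdot\rangle$ be the average over real $k$, so that $L(y)=\lim n^{-1}\langle\ln\|B_n(\cdot-iy)\|\rangle$. We use the following results for irrational $\omega$.

(F1) The exponent is convex in $y$ and continuous in the analytic matrix $B$ \cite{AJS}. If $\det B=1$, it is piecewise affine in $y$ with integer slopes \cite{Avila}.

(F2) If the two Lyapunov exponents differ at $y_0$ and $L$ is affine near $y_0$, the cocycle has a dominated splitting on that line. Here $B$ need not be invertible \cite{AJS}. For $\det B=1$ this is uniform hyperbolicity \cite{Avila}. The splitting persists, and varies continuously, under uniformly small changes of $B$ and $\alpha$. Its directions are holomorphic in $k$ and in holomorphic parameters.

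(F3) For every $\epsilon>0$, $\sup_k\|B_n(k)\|\le C_\epsilon e^{(L(0)+\epsilon)n}$ \cite{Furman}.

(F4) For $g=0$, the exponent $L(0)$ of Eq.~(\ref{cocycle}) is $\gamma(E)$. This is the Thouless formula \cite{AS}, since the Hermitian model and its dual have the same $\mathcal N$. In particular $\gamma$ is nonnegative and continuous in $(E,V)$.

\emph{The two transfer matrices.} Put $\Gamma=2\sinh p/V$ and, for $\re a,\re b\ge0$,
\[
\mathcal A_{a,b}(x)=\begin{pmatrix}2\cosh a-\dfrac{\Gamma}{\cosh b-\cos x}&-1\\1&0\end{pmatrix}.
\]
The dual transfer matrix is $B(k)=\mathcal A_{\zeta,p}(k-ig)$.

The original lattice has a transfer matrix of the same form. Its hopping operator is $\sinh p\,D^{-1}-1$, where
\[
(D\phi)_n=\cosh p\,\phi_n-\tfrac12\big(e^g\phi_{n+1}+e^{-g}\phi_{n-1}\big).
\]
The operator $D$ is invertible on polynomially bounded sequences. With $f_n=E+1-V\cos(x_n+ih)$, Eq.~(\ref{model}) is equivalent to $D(f\phi)=\sinh p\,\phi$. If $\rho\neq h$, then $f_n$ is bounded away from zero, and $\psi_n=e^{gn}f_n\phi_n$ obeys
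\begin{equation}
\binom{\psi_{n+1}}{\psi_n}=A(x_n+ih)\binom{\psi_n}{\psi_{n-1}},\qquad A=\mathcal A_{p,\zeta}.
\label{realT}
\end{equation}

Let $\Lambda_{a,b}(y)$ be the exponent of the entire matrix $2(\cosh b-\cos x)\mathcal A_{a,b}(x)$. By Jensen's formula it exceeds that of $\mathcal A_{a,b}$ by $\max\{\re b,|y|\}$. Hence it is convex with integer slopes, by (F1).

As $|y|\to\infty$, this matrix divided by a scalar of modulus $e^{|y|}$ tends to a constant matrix with eigenvalues $e^{\pm a}$. So $\Lambda_{a,b}(y)-|y|\to\re a$. The slopes can only be $-1,0,1$, and therefore
\begin{equation}
\Lambda_{a,b}(y)=\max\{\Lambda_{a,b}(0),\ \re a+|y|\}.
\label{Lam}
\end{equation}
By (F4), $\Lambda_{\zeta,p}(0)=\gamma+p$. This gives Eq.~(\ref{L}) and $\gamma\ge\gamma_c$.

We also have $\Lambda_{p,\zeta}(0)=\gamma+p$. To see this, take $g=h=0$ and $\im E\neq0$, and let $D_n$ and $f$ be restrictions to $n$ consecutive sites. Up to signs and shifts, the entries of $A_n$ are the determinants
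\[
\det(2D_n-2\sinh p\,f^{-1})=\frac{\det(2D_n)\,\det(f-\sinh p\,D_n^{-1})}{\det f}
\]
of sizes $n$, $n-1$ and $n-2$. We have $f-\sinh p\,D_n^{-1}=E-\tilde H_n$, where $\tilde H_n$ is Hermitian, is uniformly bounded, and differs from the restriction of $H$ by rank at most two. The three determinants on the right thus grow at the rates $p$, $\gamma+\ln(V/2)$ and $\rho+\ln(V/2)$. The exponent of $A$ is therefore $\gamma+p-\rho$, which proves the claim for nonreal $E$. Continuity extends it to all $E$. By Eq.~(\ref{Lam}), the exponent of $A$ is
\begin{equation}
L_A(y)=p+\max\{\gamma,|y|\}-\max\{\rho,|y|\}.
\label{LA}
\end{equation}

\emph{Normal form.} Suppose that $\det B=1$ and $L(y)=L(0)+\nu y>0$ on an open interval $I\ni0$. By (F2), the two invariant directions are holomorphic on the corresponding strip. They lift to nonvanishing periodic holomorphic vectors, because line bundles on an annulus are trivial. These vectors form a matrix $C(k)$, which we normalize by $\det C=1$. Then
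\begin{equation}
C(k+\alpha)^{-1}B(k)C(k)=\operatorname{diag}\big(m(k),\,1/m(k)\big),
\label{diag}
\end{equation}
with $\langle\ln|m(\cdot-iy)|\rangle=L(y)$. Thus $m$ has winding number $\nu$, and $m=e^{i\nu k+\ell(k)}$ with $\ell$ periodic.

If $\beta(\omega)=0$, Fourier series solve $\chi(k+\alpha)-\chi(k)=\ell(k)-\langle\ell\rangle$ on the same open strip. Multiplying the columns of $C$ by $e^{\pm\chi}$ gives
\begin{equation}
m(k)=\lambda e^{i\nu k},\qquad \lambda=e^{\langle\ell\rangle},\qquad |\lambda|=e^{L(0)}.
\label{normal}
\end{equation}

\section{Spectrum and ring eigenvalues}

\emph{An exact secular equation.} In the Fourier basis, $H_N$ is the periodic Jacobi matrix (\ref{dualeq}) with $\alpha=2\pi M/N$. Hence
\begin{equation}
(2/V)^N\det(E-H_N)=\tr B_N(0)-\eta^N-\eta^{-N}.
\label{det0}
\end{equation}
Let $T(k)$ be the trace of the $N$-step product of $\mathcal A_{\zeta,p}(k)$, so that $\tr B_N(0)=T(-ig)$. By cyclicity of the trace, $T$ is a rational function of $e^{iNk}$. Its only poles are at most simple, at $e^{iNk}=e^{\pm Np}$. It tends to $2\cosh N\zeta$ as $\im k\to\pm\infty$. Therefore $T(k)-2\cosh N\zeta$ is a multiple of $1/(\cosh Np-\cos Nk)$. With $\tau_N(E)=T(0)$, we obtain
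\begin{equation}
(2/V)^N\det(E-H_N)=(1+\xi_N)\tau_N(E)-2\xi_N\cosh N\zeta-2\cosh N(h-i\theta),
\label{sec}
\end{equation}
where
\[
\xi_N=\frac{\cosh Ng-1}{\cosh Np-\cosh Ng}.
\]
For $g>0$, $\xi_N=e^{-N(p-g)}[1+O(e^{-cN})]$ with $c>0$. For $g=0$, $\xi_N=0$.

\emph{Proof of (b) and (c).} By Eq.~(\ref{det0}), $(V/2)^N\tau_N$ is the characteristic polynomial of the Hermitian ring with $\theta=\pi/2N$. The moments of its eigenvalue distribution converge to those of $\mathcal N$. So $N^{-1}\ln|\tau_N|\to\gamma$ for nonreal $E$.

For nonreal $E$, the three terms of Eq.~(\ref{sec}) thus grow at the rates $\gamma$, $\gamma_c+g$ and $h$. When $g=0$ the second term is absent, which does not matter because $\gamma\ge\gamma_c$. In each half plane the three rates are harmonic. No two of them coincide identically, because $\gamma\to\infty$ and $\gamma-\gamma_c\to p>g$ at infinity. So almost everywhere one term dominates, and
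\[
N^{-1}\ln|(2/V)^N\det(E-H_N)|\to R(E).
\]
These functions are subharmonic and locally uniformly bounded above, so they converge in $L^1_{\rm loc}$ \cite{Hormander}. Taking Laplacians proves convergence to $\mu$.

Near a point of $\Sigma_C$, $\zeta=\rho+i\varphi$ is a conformal coordinate and $R=h+\max\{\rho-r,0\}$. Hence $\mu=d\varphi/2\pi$ on $\Sigma_C$. Appendix D shows that $\gamma>h$ on the left half of the ellipse. Since $\gamma(E(\varphi))$ is analytic for $\varphi\ne0,\pi$, the set $\Sigma_T$ is countable. The measure $\mu$ has no atoms because $R$ is finite. This proves Eq.~(\ref{w}).

Next, take a small neighborhood of $J$ on whose closure $\gamma<h$. Hartogs' lemma \cite{Hormander} gives $|\tau_N|\le e^{N(h-2\delta)}$ there, for small $\delta>0$ and large $N$. After division by $-e^{N(h-i\theta)}$, the vanishing of Eq.~(\ref{sec}) becomes
\[
1+e^{N(\zeta-r+i\theta)}\big[1+O(e^{-2\delta N})\big]+O(e^{-2\delta N})=0 .
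\]
Every root lies within $O(e^{-2\delta N})$ of a point $r+i\varphi_j$. Rouch\'e's theorem gives exactly one root near each such point. This proves (c).

\emph{Proof of (a) and of the statement on the support.} We show that
\[
\Sigma\subset\operatorname{supp}\mu\subset\operatorname{spec}H\subset\Sigma .
\]

First, let $E\in\Sigma$, and suppose that $R$ is harmonic near $E$. If $u$ is one of the tied entries of Eq.~(\ref{R}), then $u-R$ is subharmonic and attains its maximum $0$ at $E$. So $u=R$ near $E$. Two entries then coincide on an open set, which was excluded above.

Second, let $E\in\operatorname{supp}\mu$, and choose ring eigenvalues tending to $E$. Translate each eigenvector so that its largest entry is $\phi_0=1$. A subsequence converges to a bounded nonzero solution of Eq.~(\ref{model}) at some phase $\theta'$. Its truncations are approximate eigenvectors, so $E$ is in the spectrum at phase $\theta'$. The spectrum is independent of $\theta$, since $H$ is norm continuous in $\theta$ and its unitary class is invariant under $\theta\to\theta+\alpha$.

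Third, let $E\notin\Sigma$, and let $S$ be the shift by $\alpha$ on $L^2$ of the circle. By a Schur complement, $H-E$ is invertible exactly when $\eta S-B$ is. If $h$ is the strict maximum in Eq.~(\ref{R}), then $L(0)<h$, and (F3) makes the Neumann series converge.

Otherwise $L(0)>h$, and $L$ is affine near $0$ by Eq.~(\ref{L}). Equation (\ref{diag}) reduces the operator to the two scalar operators $\eta S-m^{\pm1}$. The Birkhoff averages of $\ln|m^{\pm1}|$ converge uniformly to $\pm L(0)\neq h$. So each scalar operator is inverted by a Neumann series in one direction or the other.

Applied at $g=h=0$, this last argument also recovers the equality $\gamma=\max\{0,\gamma_c\}$ on $\Sigma_0$.

\section{Eigenstates}

\emph{Proof of Theorem \ref{t4}(a).} Use Eqs.~(\ref{diag}) and (\ref{normal}), with $\lambda=e^{h+i\sigma}$. For polynomially bounded $\phi$, Eq.~(\ref{cocycle}) holds for distributions. Write $\Phi=C\,(X,Y)^T$ with $X=\sum X_ne^{-ikn}$, and expand $Y$ likewise. Multiplication by $C^{\pm1}$ preserves polynomial boundedness of the coefficients. The equation becomes
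\begin{equation}
X_{n+\nu}=e^{-i(x_n+\sigma)}X_n,\qquad Y_{n-\nu}=e^{2h-i(x_n-\sigma)}Y_n .
\label{rec}
\end{equation}
The second equation forces $Y=0$. Thus
\[
\phi_n=\sum_lc_lX_{n-l},\qquad C_{11}(k)=\sum_lc_le^{-ikl}.
\]
The $c_l$ decay exponentially. They do not all vanish, because the direction $(0,1)^T$ is not invariant under $B$.

If $\nu=0$, then $X_n$ can be nonzero only where $\lambda=e^{h-ix_n}$. This happens at no more than one site. If it does happen, $\phi$ is a translate of the sequence $c_l$.

If $\nu\ne0$, the solutions of the first equation form a space of dimension $|\nu|$, with basis
\[
X_n=e^{-i\alpha n^2/2\nu+iqn},\qquad \nu q\equiv\nu\alpha/2-\theta-\sigma\pmod{2\pi}.
\]
Dividing $X_{n-l}$ by $X_n$ gives Eq.~(\ref{chirpnu}), with
\begin{equation}
F_q(x)=\sum_lc_l\,e^{-i\alpha l^2/2\nu-iql}\,e^{ilx}.
\label{F}
\end{equation}

By equidistribution, the inverse participation ratio is asymptotic to $\langle|F_q|^4\rangle/(N\langle|F_q|^2\rangle^2)$. For $l\neq0$, the product $X_{n+l}\overline{X_n}$ is a constant times $e^{-i\alpha ln/\nu}$ and has mean zero. Hence
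\[
\frac1N\sum_{n=1}^N\phi_{n+l}\overline{\phi_n}\to\sum_jc_{j+l}\overline{c_j}.
\]
The momentum distribution therefore converges to $|C_{11}(k)|^2dk/2\pi$.

\emph{Proof of Theorem \ref{t2}(a).} On $\Sigma_L$, Eq.~(\ref{L}) gives $L(y)=h$ for $|g+y|<\kappa$. So $\nu=0$, and $C_{11}$ is analytic on that strip. This gives uniqueness and the stated upper bound.

If $\rho\ne h$, Eq.~(\ref{LA}) gives $L_A(h)=\kappa$. Since $\det A=1$, (F3) and Eq.~(\ref{realT}) imply $|\psi_n|+|\psi_{n+1}|\ge c_\epsilon e^{-(\kappa+\epsilon)|n|}$. So $|\phi_n|+|\phi_{n+1}|$ decays at exactly the stated rates.

Near any point of $\Sigma_L$, (F2) allows us to choose $\lambda$ holomorphic in $E$. It is nonconstant because $|\lambda|=e^\gamma$, so it is an open map. The numbers $e^{h-ix_n}$ are dense in the circle of radius $e^h$. Their preimages lie in $\Sigma_L$ and accumulate at the chosen point, which proves density.

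\emph{Proof of Theorem \ref{t2}(b).} A normalizable state gives a nonzero $\Phi\in L^2$ with $B_n(k)\Phi(k)=\eta^n\Phi(k+n\alpha)$. By ergodicity, $\Phi\ne0$ almost everywhere. By Poincar\'e recurrence and Oseledets' theorem, $h$ is then one of the exponents $\pm L(0)$. But $L(0)>h$ on $\Sigma_B$.

Now let $g>0$. On $\Sigma_B$ we have $\rho>\gamma>h$, and Eq.~(\ref{LA}) gives $L_A(y)=g$ for $|y|<\gamma$. Apply the normal form to $A$, with $\nu=0$ and $|\lambda|=e^g$. Equation (\ref{realT}) then has the solutions $\lambda^nC_{11}(x_n+ih)$ and $\lambda^{-n}C_{12}(x_n+ih)$. Return to $\phi_n=e^{-gn}\psi_n/f_n$. The first solution is a Bloch wave, and the second grows exponentially as $n\to-\infty$.

\emph{Proof of Theorem \ref{t2}(c).} On $\Sigma_C$, Eq.~(\ref{L}) gives $L(y)=h+y$ near $0$, so $\nu=1$. It remains to compute $\sigma$. Put $z=e^{-ik-g}$ and
\[
G(z)=(1-e^pz)(1-e^{-p}z)B(k).
\]
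This is a polynomial in $z$, and $G(0)$ has eigenvalues $e^{\pm\zeta}$.

On the circle $|z|=e^{-s}$ with $s>\gamma-\gamma_c$, Eq.~(\ref{Lam}) shows that the top exponent of $G$ equals $\rho$. The sum of its two exponents is $2\max\{p-s,0\}$. On $\Sigma_C$ we have $\gamma-\gamma_c<g$ and $\rho=r>p-g$. So for some $\epsilon>0$ and all $s>g-\epsilon$, the top exponent is constant and strictly larger than the second. By (F2), $G$ is dominated on all these circles. It is also dominated near $z=0$, by perturbation of $G(0)$.

The dominant direction is thus holomorphic on the disc $|z|<e^{-g+\epsilon}$. Lift it to a nonvanishing holomorphic vector $v$. Then
\[
G(z)v(z)=u(z)\,v(e^{-i\alpha}z),
\]
where $u$ is holomorphic, has no zeros, and satisfies $u(0)=e^\zeta$. On $|z|=e^{-g}$, the multiplier of $B$ is
\[
m=-e^{\zeta-p}z^{-1}\,\frac{u(z)/u(0)}{(1-e^{-p}z^{-1})(1-e^{-p}z)} .
\]
The logarithm of the last fraction has mean zero. Hence $\lambda=-e^{\zeta-p+g}=e^{h+i(\varphi+\pi)}$, that is, $\sigma=\varphi+\pi$. Substituting $q=\alpha/2-\theta-\sigma$ in Eqs.~(\ref{chirpnu}) and (\ref{F}) gives Eq.~(\ref{chirp}).

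\emph{Proof of Theorem \ref{t4}(b) and (c).} On a small closed disc around $E_0$, the unperturbed $B$ is uniformly hyperbolic, with winding number $1$ and $L(0)=\gamma_c+g$. By (F2), hyperbolicity and the winding number survive the perturbation. The new $L(0)$ is harmonic in $E$ and uniformly close to $\gamma_c+g$, whose gradient does not vanish. So the level set $L(0)=h$ is an analytic arc near $E_0$, and $\nu=1$ on it.

The splitting also survives the replacement of $\omega$ by $M/N$. Thus $\tr B_N(0)$ is the product of the $N$ multipliers plus its inverse, and $N^{-1}\ln|\tr B_N(0)|\to L(0)$ on the disc. By Eq.~(\ref{det0}), the limiting eigenvalue distribution there is $\frac1{2\pi}\Delta\max\{L(0),h\}$. It is positive on the arc.

In case (c), multiply $B$ by $(1-e^{-p_++ik})(1-e^{-p_--ik})$. This makes it entire and does not change $L(y)$ near $y=0$. As in Appendix A, the new exponent is convex. Its asymptote as $y\to+\infty$ is $\rho_+-p_++y$, where $E+t_+=V\cosh(\rho_++i\varphi)$ and $\rho_+\geq0$. Slope $1$ at $y=0$ forces $L(0)=\rho_+-p_+$. This gives the ellipse and the density $d\varphi/2\pi$.

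\section{Weight of the mobility edge}

\emph{Proof of Theorem \ref{t3}(a).} If $E(0)\in\Sigma_0$, then $\gamma(E(0))=\max\{0,h-g\}<h$. By continuity $w>0$, and the same holds for nearby $V$.

The function $\max\Sigma_0-E(0)$ is continuous in $V$. It tends to $W_0(0)+1>0$ as $V\to0$. It is at most $W_0(0)+1-V(\cosh r-1)$, which is negative for large $V$. At a zero of this function we have $E(0)\in\Sigma_0$.

\emph{Proof of (b).} The measure $\mathcal N$ has mean zero and second moment
\[
\frac{V^2}2+\sum_{l\ne0}e^{-2p|l|}=\frac{V^2}2+\coth p-1 .
\]
Concavity of the logarithm in Eq.~(\ref{gam}) gives
\[
\frac{V^2}4e^{2\gamma(E)}\le|E|^2+\frac{V^2}2+\coth p-1 .
\]
On the ellipse, $|E|^2=V^2(\sinh^2r+\cos^2\varphi)-2V\cosh r\cos\varphi+1$. So Eq.~(\ref{suff}) implies $\gamma<h$.

\emph{Proof of (c).} We need the bound $\sinh\gamma\ge|\im E|/V$, which goes back to Deift and Simon \cite{DS}. We include a proof. Let $a=2\im E/V>0$, and let $m_j$ be the ratios of consecutive Dirichlet determinants of $2(E-\hat H_0)/V$, where $\hat H_0$ is the Hermitian dual chain. The averages of $\ln|m_j|$ tend to $\gamma$. The numbers $v_j=\im m_j$ are bounded and obey
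\[
v_j=a+v_{j-1}/|m_{j-1}|^2 .
\]
Taking logarithms and telescoping shows that the averages of $-\ln(1-a/v_j)$ tend to $2\gamma$. This function is convex and decreasing in $\ln v_j$, and $v_j\le|m_j|$. Hence $2\gamma\ge-\ln(1-ae^{-\gamma})$, which is the bound.

Now consider $\gamma-\rho$ on the half plane $\re E<-1$, slit along $[-1-V,-1)$. It is harmonic there, because $W_0>-1$ implies $\Sigma_0\subset[-1-V,\infty)$. On the slit, $\rho=0\le\gamma$. On the line $\re E=-1$, $\sinh\rho=|\im E|/V\le\sinh\gamma$. At infinity, $\gamma-\rho\to0$. By the minimum principle, $\gamma\ge\rho$ whenever $\re E\le-1$. Thus $\gamma(E(\varphi))\ge r>h$ for $|\varphi|\ge\pi/2$, and continuity gives $w<1/2$.

For the supremum, put $V=2ue^{-h}$ with $u$ fixed, and let $h\to\infty$ and $g\to p$. Uniformly in $\varphi$, the two sides of Eq.~(\ref{suff}) tend to $\coth p$ and $2u\cos\varphi$. For large $u$, the inequality then holds on any prescribed closed subinterval of $(-\pi/2,\pi/2)$.

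\emph{Proof of (d).} Consider the set where $h$ is the strict maximum in Eq.~(\ref{R}), and the set where $\gamma_c+g$ is. Both are open and bounded. Both are nonempty, since they lie on the two sides of $\Sigma_C$. The boundary of each therefore separates the plane. By (c), $\Sigma_C\cup\Sigma_T$ is contained in half of an ellipse and does not separate the plane. So the first boundary meets $\Sigma_L$ and the second meets $\Sigma_B$.

\begin{thebibliography}{99}
\bibitem{BD} J. Biddle and S. Das Sarma, Phys. Rev. Lett. \textbf{104}, 070601 (2010).
\bibitem{GPD} S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. \textbf{114}, 146601 (2015).
\bibitem{dual} Y. Wang, X. Xia, Y. Wang, Z. Zheng, and X.-J. Liu, Phys. Rev. B \textbf{103}, 174205 (2021).
\bibitem{CMP} Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, Commun. Math. Phys. \textbf{401}, 2521 (2023).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
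\bibitem{Longhi} S. Longhi, Phys. Rev. Lett. \textbf{122}, 237601 (2019).
\bibitem{LWZC} Y. Liu, Y. Wang, Z. Zheng, and S. Chen, Phys. Rev. B \textbf{103}, 134208 (2021); arXiv:2012.10029.
\bibitem{Avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{LiLi} S.-Z. Li and Z. Li, arXiv:2404.12266.
\bibitem{WLWC} L. Wang, J. Liu, Z. Wang, and S. Chen, arXiv:2406.10769.
\bibitem{LZC} Y. Liu, Q. Zhou, and S. Chen, Phys. Rev. B \textbf{104}, 024201 (2021).
\bibitem{SZZ} B. Shao, W. Zhu, and L. Zhou, arXiv:2611.22336.
\bibitem{WLY} W. Wang, T. Li, and W. Yi, arXiv:2603.17404.
\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. \textbf{80}, 2897 (1998).
\bibitem{WWYZ} X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2311.09899; see also arXiv:2304.02486.
\bibitem{Chambers} W. G. Chambers, Phys. Rev. \textbf{140}, A135 (1965).
\bibitem{Goncalves} M. Gon\c{c}alves, B. Amorim, E. V. Castro, and P. Ribeiro, SciPost Phys. \textbf{13}, 046 (2022).
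\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. \textbf{16}, 1915 (2014).
\bibitem{Furman} A. Furman, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33}, 797 (1997).
\bibitem{AS} J. Avron and B. Simon, Duke Math. J. \textbf{50}, 369 (1983).
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Theorem 4.1.9.
\bibitem{DS} P. Deift and B. Simon, Commun. Math. Phys. \textbf{90}, 389 (1983).
\end{thebibliography}

\end{document}
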